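\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\hC}{\hat C}

\title{Boundedness for parabolic--elliptic chemotaxis--consumption\\ with matrix sensitivities in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the parabolic--elliptic chemotaxis--consumption system with a Robin condition for the signal in a smooth bounded domain of dimension $n\ge3$. The sensitivity is any bounded $C^2$ matrix function, with no restriction on its size, sign or symmetry. We prove that every continuous non-negative initial density gives rise to a global bounded classical solution. For general sensitivities this was known only in the plane. At positive times, the $L^\infty$-norm is estimated in terms of the total mass alone. The proof combines a packing estimate for the cylinders of strong consumption with the weighted trace inequality and the non-homogeneous Moser iteration of Celik, Hoang and Kieu.
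\end{abstract}

\section{Introduction}

A basic model for bacteria that swim toward the oxygen they consume is
\begin{equation}\label{basic}
u_t=\nabla\cdot(\nabla u-u\nabla v),\qquad v_t=\Delta v-uv,
\end{equation}
where $u$ is the cell density and $v$ is the oxygen concentration, also called the signal; see \cite{Tuval}.

Three modifications of \eqref{basic} are in common use. First, the motion of bacteria near a surface has a rotational bias. This led Xue and Othmer \cite{XO} to replace the flux $u\nabla v$ by $uS\nabla v$ with a matrix $S$. Second, oxygen enters through the boundary at a rate proportional to the deficit from saturation, which gives a Robin condition \cite{Braukhoff}. Third, when oxygen diffuses much faster than the cells, its equation is taken to be stationary \cite{FLM}. After scaling the saturation value to $1$, one arrives at
\begin{equation}\label{sys}
\begin{cases}
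u_t=\nabla\cdot(\nabla u-uS(x,u,v)\nabla v),\quad \Delta v=uv&\text{in }U\times(0,\infty),\\
(\nabla u-uS(x,u,v)\nabla v)\cdot\nu=0,\quad \partial_\nu v=g(x)(1-v)&\text{on }\Gamma\times(0,\infty),\\
u(x,0)=u_0(x)&\text{in }U,
\end{cases}
\end{equation}
where $\Gamma=\partial U$ and $\nu$ is the outward unit normal.

For $S=I$, Fuest, Lankeit and Mizukami \cite{FLM} proved that solutions of \eqref{sys} are global and bounded in every dimension. Ahn, Kang and Lee \cite{AKL} proved this for general matrices $S$ in dimension two. In higher dimensions they needed a scalar sensitivity, a ball, and radial data. Their planar argument, adapted to other planar systems in \cite{AH}, rests on local smallness of $\nabla v$ in $L^2$, a norm which is scale invariant only for $n=2$. To our knowledge, boundedness for general $S$ has remained open for every $n\ge3$. Consumption alone does not rule out singularities: with a repulsive flux, weakened diffusion and a Dirichlet condition for $v$, solutions can blow up \cite{AW,WW}.

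For the fully parabolic system \eqref{basic}, large-data regularity in all dimensions was obtained recently by Shi, Wang and Yang \cite{SWY2}; see also \cite{SWY1}. They localize an entropy inequality that depends on the attractive scalar form of the flux. No such inequality is known for a general matrix; see \cite{Winkler15}, where generalized solutions are constructed instead.

This paper has two aims: (a) to prove global existence and boundedness for \eqref{sys} for all $n\ge3$ and all bounded $S$, and (b) to bound the solution by its mass $m=\int_Uu_0\,dx$. The final estimate, Theorem \ref{main}, is
\begin{equation}\label{goal}
\|u(t)\|_{L^\infty(U)}\le C(t_*)\,(m+m^\omega)\quad\text{for }t\ge t_*>0,\qquad \omega=2(n+1)^2/n.
\end{equation}

The last steps of the proof use two tools that Celik, Hoang and Kieu \cite{CHK} developed for gas flows in porous media. They absorb the Robin boundary integral by a weighted trace inequality. They then run Moser's iteration on a recursion which loses integrability at each step and contains two different powers. The outcome is a bound with no additive constant, which they call quasi-homogeneous; an earlier interior bound of this kind is in \cite{Surnachev}. For \eqref{sys}, the recursion leads from $L^{\alpha+1}$ to $L^{(1+2/n)\alpha}$. It gains only when $\alpha>n/2$, whereas the system conserves only the $L^1$-norm. The new part of the paper closes this gap.

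The difficulty is that the drift $S\nabla v$ is scale critical and large. It might hold cells in small regions, which we call traps, and carry them over long distances. We use two facts against this. A trap releases a definite amount of mass, which can be detected at a later time. Also, at a given point and time, the consumption $uv$ can be of critical size at only a bounded number of scales. An induction on this number shows that traps are too sparse to transport a significant mass.

From now on, $n\ge3$, the domain $U\subset\R^n$ is bounded, connected and smooth, and $g\in C^\infty(\Gamma)$ is positive. We assume, for some $\chi\ge1$,
\begin{equation}\label{hyp}
S\in C^2(\bar U\times[0,\infty)\times[0,1];\R^{n\times n}),\quad |S|\le\chi,\qquad 0\le u_0\in C(\bar U),\quad m>0.
\end{equation}

Section \ref{aux} collects kernel bounds and the two tools from \cite{CHK}. Section \ref{signal} contains the estimates that follow from the equation for $v$. In section \ref{packing}, we count the traps. In section \ref{local}, this count gives a subcritical bound for the mass in small balls. Section \ref{Lalpha} derives the $L^\alpha$-estimates. In section \ref{global}, we perform the iteration and prove \eqref{goal}. Local existence is treated in the Appendix.

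\section{Auxiliaries}\label{aux}

\textbf{Notation.} Constants $C,C_i,c,c_i$ depend only on $n,U,g,\chi$. Constants $\hC,\hat c$ may also depend on those of the parameters $\eta,\delta,\ep,\alpha,T$ that occur in the statement at hand. No constant depends on the solution.

A number is \emph{dyadic} if it is an integer power of $2$. All sums over radii run over dyadic numbers. We fix a dyadic $r_1\ge\max\{1,\operatorname{diam}U\}$. For $z=(x,t)$ and $z'=(x',t')$ in $\R^{n+1}$, put
\[
d(z,z')=\max\{|x-x'|,|t-t'|^{1/2}\},\quad D_r(z)=\{z':d(z,z')\le r\},\quad Q_r(z)=D_r(z)\cap\{t'\le t\}.
\]

Let $P(x,y,t)$ be the Neumann heat kernel of $U$. For $x,y\in\bar U$ and $0<t\le2r_1^2$, one has (see \cite{GM,CK})
\begin{equation}\label{gauss}
P\ge ct^{-n/2}e^{-C|x-y|^2/t},\qquad P+\sqrt t\,|\nabla_yP|\le Ct^{-n/2}e^{-c|x-y|^2/t}.
\end{equation}
With $s=|x-y|+\sqrt t$, it follows that
\begin{equation}\label{poly}
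P\le Cs^{-n},\qquad|\nabla_yP|\le Cs^{-n-1},\qquad\int_UP(x,y',t)|y'-y|^{2-n}dy'\le Cs^{2-n},
\end{equation}
\begin{equation}\label{czero}
\int_{U\cap B_{\sqrt t}(x)}P(x,y,t)\,dy\ge c_0>0.
\end{equation}

Let $G$ be the Green function of $-\Delta$ with the condition $\partial_\nu w+gw=0$. Then (see \cite{Kras})
\begin{equation}\label{green}
0\le G(x,y)\le C|x-y|^{2-n},\qquad|\nabla_xG(x,y)|\le C|x-y|^{1-n}.
\end{equation}
Any $x,x'\in\bar U$ are joined in $\bar U$ by a curve of length at most $C|x-x'|$. Hence
\begin{equation}\label{green2}
|G(x,y)-G(x',y)|\le C|x-x'||x-y|^{1-n}\quad\text{if }|x-y|\ge2|x-x'|.
\end{equation}

The next two statements are special cases of Lemmas 2.1(i) and A.2 of \cite{CHK}.

\begin{lemma}\label{trace}
If $\alpha\ge2$, $\ep>0$ and $0\le w\in C^1(\bar U)$, then
\[
\int_\Gamma w^\alpha\le\ep\int_Uw^{\alpha-2}|\nabla w|^2+C(1+\alpha^2\ep^{-1})\int_Uw^\alpha.
\]
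\end{lemma}

\begin{lemma}\label{iter}
Let $A\ge1$, $s_j\ge\alpha_j>0$ and $y_j\ge0$ satisfy
\[
y_{j+1}\le A^{(j+1)/\alpha_j}\big(y_j^{\alpha_j}+y_j^{s_j}\big)^{1/\alpha_j}\quad\text{for }j\ge0.
\]
If $\bar\alpha=\sum_j(j+1)/\alpha_j$ and $\bar\gamma=\prod_j(s_j/\alpha_j)$ are finite, then
$\limsup_jy_j\le(2A)^{\bar\alpha\bar\gamma}\max\{y_0,y_0^{\bar\gamma}\}$.
\end{lemma}

\section{Signal estimates}\label{signal}

By Lemma \ref{exist}, problem \eqref{sys} has a unique classical solution on a maximal interval $[0,T_{\max})$. It satisfies $u\ge0$, $0<v\le1$ and $\int_Uu(t)=m$. In sections \ref{signal}--\ref{local}, we restrict it to a compact subinterval of $(0,T_{\max})$ of length $T\in(0,1]$, and translate that interval to $[0,T]$. On $\mathcal U=\bar U\times[0,T]$, define
\[
b=S\nabla v,\qquad\mu=uv,\qquad h=v^{-1/4}|\nabla v|.
\]
The functions $u,b,\mu,h,|\nabla v|$ are extended by zero outside $\mathcal U$. We have
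\begin{equation}\label{bh}
|b|\le\chi v^{1/4}h\le\chi h,\qquad\mu\le u,\qquad1-v(x,t)=\int_UG(x,y)\mu(y,t)\,dy.
\end{equation}

\begin{lemma}\label{slice}
At each fixed time, for $x\in\bar U$, $r>0$, $K\ge2$ and $q\in[2,\infty]$, one has
\begin{gather}
\int_U\big(\mu+v^{-3/4}|\nabla v|^2\big)(y)\,|x-y|^{2-n}dy\le C,\label{kato}\\
v(x)-v(x')\le\frac CK+C\int_{B_{Kr}(x)}\mu(y)|x'-y|^{2-n}dy\quad\text{for }x'\in\bar U\cap B_r(x),\label{drop}\\
\int_{B_r(x)}|\nabla v|^2\le C\int_{B_{Kr}(x)}\mu+CK^{-2}r^{n-2},\label{dirichlet}\\
\|\nabla v\|_{L^{2q}(U)}^2\le C\|u\|_{L^q(U)}.\label{hedberg}
\end{gather}
\end{lemma}

\begin{proof}
Let $w=v+v^{5/4}$. Then $0\le w\le2$, $\partial_\nu w\le C$ and $\Delta w\ge\mu+\frac5{16}v^{-3/4}|\nabla v|^2$. Integrate the identity
\[
\frac d{ds}\int_UP(x,y,s)w(y)\,dy=\int_UP\Delta w-\int_\Gamma P\,\partial_\nu w
\]
over $s\in(0,1)$. By \eqref{gauss}, $\int_\Gamma P\le Cs^{-1/2}$ and $\int_0^1P\,ds\ge c|x-y|^{2-n}$. This gives \eqref{kato}.

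Write $1-v=w_1+w_2$, where $w_1$ is the Green potential of $\mu1_{B_{Kr}(x)}$. By \eqref{kato},
\begin{equation}\label{far}
\int_{U\setminus B_R(x)}\mu(y)|x-y|^{1-n}dy\le C/R\quad\text{for all }R>0.
\end{equation}
Thus \eqref{green} and \eqref{green2} give $|\nabla w_2|\le C/(Kr)$ and $|w_2-w_2(x)|\le C/K$ on $\bar U\cap B_r(x)$. Since $w_1(x)\ge0$, we obtain \eqref{drop}. Since $w_1\le1$, testing its equation with $w_1$ gives $\int_U|\nabla w_1|^2\le\int_{B_{Kr}(x)}\mu$, and \eqref{dirichlet} follows.

For \eqref{hedberg} we use Hedberg's argument \cite{Hedberg}. Let $M$ be the Hardy--Littlewood maximal operator on $\R^n$. By \eqref{green} and \eqref{far}, $|\nabla v(x)|\le C(R\,M\mu(x)+R^{-1})$ for all $R>0$. Hence $|\nabla v|^2\le CMu$. The norm of $M$ on $L^q$ is bounded uniformly for $q\ge2$.
\end{proof}

Put $\lambda=\mu+h^2$. Since $v\le1$, estimate \eqref{kato} implies, for all $z=(x,t)\in\R^{n+1}$ and $r>0$,
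\begin{equation}\label{morrey}
\int_{B_r(x)}\lambda(y,t)\,dy\le Cr^{n-2},\qquad\int_{D_r(z)}\lambda\le Cr^n.
\end{equation}

\begin{lemma}\label{energy}
For every cylinder $D$ of the form $D_r(z_0)$, one has
\[
\int_D\int_D\lambda(z)\lambda(z')\,d(z,z')^{-n}dz\,dz'\le Cr^n.
\]
\end{lemma}

\begin{proof}
We have $d(z,z')^{-n}\le Ck_{t-t'}(x-x')$, where
\[
k_\tau(x)=(|x|^2+|\tau|)^{-n/2}=c\int_0^\infty s^{n/2-1}e^{-s|\tau|}e^{-s|x|^2}ds.
\]
This kernel is positive definite in $x$, being a superposition of Gaussians. With $\lambda_t=(\lambda1_D)(\cdot,t)$, it follows that
\[
2\langle k_{t-t'}*\lambda_t,\lambda_{t'}\rangle\le\langle k_{t-t'}*\lambda_t,\lambda_t\rangle+\langle k_{t-t'}*\lambda_{t'},\lambda_{t'}\rangle.
\]
Integrate in $t$ and $t'$, and use $\int_\R k_\tau(x)\,d\tau=C|x|^{2-n}$. By \eqref{kato}, the result is at most $C\int_D\lambda\le Cr^n$.
\end{proof}

We next show that a strong drift requires strong consumption in the past of a point where $v$ is not small.

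\begin{proposition}\label{source}
For each $\theta\in(0,1)$, there are $\eta_\theta,\delta_\theta\in(0,1)$ and a dyadic $K_\theta\ge4$, depending only on $\theta,n,U,g$, with the following property. If $z\in\R^{n+1}$, $\rho>0$, $t^*\le T$ and
\[
\int_{D_\rho(z)\cap\{t\le t^*\}}h^2\ge\theta\rho^n,
\]
then some $z'\in D_\rho(z)\cap\mathcal U$ satisfies
\[
t'\le t^*,\qquad v(z')\ge\eta_\theta,\qquad\int_{Q_{K_\theta\rho}(z')}\mu\ge\delta_\theta(K_\theta\rho)^n.
\]
\end{proposition}

\begin{proof}
Where $v<\eta$, we have $h^2\le\eta^{1/4}v^{-3/4}|\nabla v|^2$. By \eqref{kato}, this set contributes at most $C\eta^{1/4}\rho^n$ to the integral. Choose $\eta=\eta_\theta$ so that this is at most $\theta\rho^n/2$. Then the compact set $D_\rho(z)\cap\mathcal U\cap\{t\le t^*,\ v\ge\eta\}$ is not empty. Let $z'$ be a point of it with the largest time. The set lies in $Q_{2\rho}(z')$, so \eqref{dirichlet} yields, for $K\ge4$,
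\[
\tfrac12\theta\eta^{1/2}\rho^n\le\int_{Q_{2\rho}(z')}|\nabla v|^2\le C\int_{Q_{K\rho}(z')}\mu+CK^{-2}\rho^n.
\]
Take $K=K_\theta$ so large that the last term is at most half of the left-hand side.
\end{proof}

\section{Packing estimates}\label{packing}

Fix $\eta,\delta\in(0,1)$. A \emph{trap} with center $z\in\mathcal U$ and dyadic radius $\rho$ is a pair $(z,\rho)$ such that
\[
v(z)\ge\eta\quad\text{and}\quad\int_{Q_\rho(z)}\mu\ge\delta\rho^n.
\]
A family of traps is \emph{separated} if any two members of equal radius $\rho$ have centers at distance greater than $\rho$. Estimate \eqref{morrey} allows about $\rho^{-n}$ separated traps of radius $\rho$. We will reduce this to $\rho^{-n+3/2}$.

The first lemma measures how much mass reaches a set $E$ in spite of the drift. It is an analytic counterpart of the familiar lower bound obtained from Girsanov's formula and Jensen's inequality.

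\begin{lemma}\label{dual}
Let $t^*\in(0,T]$, let $E\subset U$ have positive measure, and let $V\ge0$ be bounded and measurable. For $0\le t<t^*$, set
\[
\varphi(x,t)=\int_EP(x,y,t^*-t)\,dy,\qquad W(x,t)=\int_t^{t^*}\!\!\int_UP(x,y,s-t)(V+|b|^2)(y,s)\,dy\,ds.
\]
Then
\begin{equation}\label{dualineq}
\int_0^{t^*}\!\!\int_UuV\varphi^2e^{-2W/\varphi}\le\int_Eu(y,t^*)\,dy.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal L=\partial_t+\Delta$. The function $\varphi$ is smooth for $t<t^*$, with $0<\varphi\le1$ and $\mathcal L\varphi=0$. The function $W$ is a strong solution of $\mathcal LW=-(V+|b|^2)$ in every $L^q$, $q<\infty$. Both have zero normal derivative. Put $\psi=\varphi e^{-W/\varphi}$. Since $(\xi,\zeta)\mapsto\xi e^{-\zeta/\xi}$ is convex for $\xi>0$,
\[
\mathcal L\psi\ge e^{-W/\varphi}(V+|b|^2)\ge(V+|b|^2)\psi.
\]
Using the boundary conditions for $u$ and $\psi$, we find
\begin{align*}
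\frac d{dt}\int_Uu\psi^2&=\int_Uu\big(\mathcal L(\psi^2)+b\cdot\nabla(\psi^2)\big)\\
&\ge2\int_Uu\big(V\psi^2+|b|^2\psi^2+|\nabla\psi|^2-\psi|b||\nabla\psi|\big)\ge\int_UuV\psi^2.
\end{align*}
Integrate in time. As $t\uparrow t^*$, we have $\int_Uu\psi^2\le\int_Uu\varphi\to\int_Eu(y,t^*)\,dy$.
\end{proof}

\begin{proposition}\label{cover}
There is $\delta_0=\delta_0(n,U,g,\chi)>0$ such that the following holds for $\eta\in(0,1)$ and $\delta\in(0,\delta_0]$. For a suitable dyadic $\Lambda\ge16$ depending on $\eta$, put
\[
\Theta(z,r)=r^{2-n}\int_{B_{\Lambda r}(x)}\mu(y,t)\,dy,\qquad z=(x,t).
\]
Let $z^*\in\mathcal U$ satisfy $v(z^*)\ge\eta$, and let $r$ be dyadic. Let $\mathcal F$ be a finite family of traps with centers in $Q_{2r}(z^*)$ and radii at most $r$. Then there are cylinders $D_{s_k}(z_k)$ with dyadic radii such that
\begin{equation}\label{coversum}
\sum_k(s_k/r)^{n-7/4}\le\hC\,\Theta(z^*,r),
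\end{equation}
and each $(z,\rho)\in\mathcal F$ satisfies $z\in D_{s_k}(z_k)$ and $\rho\le s_k$ for some $k$.
\end{proposition}

\begin{proof}
Write $z^*=(x^*,t^*)$, $\Theta=\Theta(z^*,r)$ and $\mu^*=\mu1_{\{t\le t^*\}}$. Let $\sigma$ be the measure $\mu(y,t^*)1_{B_{\Lambda r}(x^*)}dy$ on the hyperplane $\{t=t^*\}$. Its total mass is $\Theta r^{n-2}$. A small $\ep_0=\ep_0(\eta,\delta)$ is fixed in Step 2. If $\Theta>\ep_0$, the single cylinder $D_{2r}(z^*)$ suffices. So assume $\Theta\le\ep_0$.

\emph{Step 1: Selection.} For each center $z$, let $R(z)$ be the largest dyadic $R\le r$ for which at least one of the inequalities
\[
\text{(a)}\quad\int_{D_R(z)}\mu^*\ge\delta R^n,\qquad\qquad\text{(b)}\quad\sigma(D_R(z))\ge\ep_0(R/r)^{1/4}R^{n-2}
\]
holds. If $(z,\rho)\in\mathcal F$, then (a) holds with $R=\rho$, so $R(z)\ge\rho$. Go through the cylinders $D_{R(z)}(z)$ in order of decreasing radius, keeping those that are disjoint from all cylinders already kept. Denote the kept ones by $D_{R_k}(z_k)$ and put $s_k=2R_k$. The covering property follows.

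By disjointness, the cylinders that satisfy (b) contribute at most $C\Theta/\ep_0$ to \eqref{coversum}. Fix a dyadic $R\le r$. Let $\mathcal K$ be the set of those $k$ for which $R_k=R$ and (b) fails at this radius. It suffices to prove
\begin{equation}\label{count}
\#\mathcal K\cdot(R/r)^{n-15/8}\le\hC\Theta,
\end{equation}
because we can then multiply by $(R/r)^{1/8}$ and sum over $R$.

For $k\in\mathcal K$, define
\[
W_k(z)=\int_{D_{2R}(z_k)}h^2(z')d(z,z')^{-n}dz',\qquad
\mathcal G_k=\{z\in D_R(z_k)\cap\mathcal U:\ t\le t^*-\tau R^2,\ W_k(z)\le1/\tau\}.
\]
By \eqref{morrey}, Lemma \ref{energy} and Chebyshev's inequality, the integral of $\mu^*$ over $D_R(z_k)\setminus\mathcal G_k$ is at most $C\tau R^n$. Since (a) holds, we can fix $\tau=\tau(\delta)\in(0,1)$ so that
\begin{equation}\label{Gk}
\int_{\mathcal G_k}\mu\ge\delta R^n/2.
\end{equation}
Note that $\mathcal G_k\subset Q_{3r}(z^*)$. Let $\varphi$ and $W$ be given by the formulas of Lemma \ref{dual} with
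\[
E=\{y\in U\cap B_{6r}(x^*):v(y,t^*)\ge\eta/2\},\qquad V=\delta R^{-2}\sum_{k\in\mathcal K}1_{D_R(z_k)}.
\]

\emph{Step 2: Lower bound for $\varphi$.} Apply \eqref{drop} at $x^*$ with radius $6r$ and $K=\Lambda/6$. Choose $\Lambda$ so that the term $C/K$ is at most $\eta/4$. Then
\[
1\le\frac C\eta\int|y-y'|^{2-n}d\sigma(y')\quad\text{for }y\in(U\cap B_{6r}(x^*))\setminus E.
\]
Let $z\in\mathcal G_k$. By \eqref{poly} and \eqref{czero},
\[
\varphi(z)\ge c_0-\frac C\eta\int d(z,z')^{2-n}d\sigma(z').
\]
On the support of $\sigma$ we have $d(z,z')\ge\sqrt\tau R$, and hence $R+d(z_k,z')\le3\tau^{-1/2}d(z,z')$. Condition (b) fails at $z_k$ for all dyadic radii in $[R,r]$. Therefore
\[
\int d(z,z')^{2-n}d\sigma(z')\le C\tau^{1-n/2}\Big(\sum_{R\le s\le r}s^{2-n}\sigma(D_s(z_k))+\Theta\Big)\le C\tau^{1-n/2}\ep_0.
\]
We fix $\ep_0$ so small that $\varphi\ge c_0/2$ on $\mathcal G_k$. In particular, $|E|>0$ if $\mathcal K$ is not empty.

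\emph{Step 3: Upper bound for $W$.} Let $\Sigma=\{t^*-9r^2\le t\le t^*\}$. For $z\in\mathcal G_k$ and $z'\notin D_{2R}(z_k)$, we have $d(z,z')\ge d(z_k,z')/2$. Using \eqref{poly} and $V\le R^{-2}$, we obtain
\[
W(z)\le C\Big(1+W_k(z)+\sum_{s\ge R}e(s)\Big),\qquad e(s)=s^{-n}\int_{D_s(z_k)\cap\Sigma}(V+h^2).
\]
The cylinders in the definition of $V$ are disjoint and satisfy (a). Hence
\[
\int_{D_s(z_k)}V\le C\int_{D_{4s}(z_k)}\mu^*\quad\text{for }s\ge R,\qquad\int_{\R^{n+1}}V\le Cr^n.
\]
With \eqref{morrey}, this gives $e(s)\le C\min\{1,(r/s)^2\}$.

Let $\theta\in(0,1)$ and suppose $\delta\le\delta_0:=\min\{\theta,2^{-n}\delta_\theta\}$. If $R\le s\le r/(2K_\theta)$, then (a) fails at $z_k$ for the radii $4s$ and $2K_\theta s$. The first failure bounds the contribution of $V$ to $e(s)$ by $C\delta$. The second, together with Proposition \ref{source}, bounds the contribution of $h^2$ by $\theta$. Thus
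\[
W\le C_1\theta\ln(r/R)+C(\tau^{-1}+\ln K_\theta)\quad\text{on }\mathcal G_k.
\]
The constant $C_1$ does not depend on $\theta,\eta,\delta$. We take $\theta=\min\{1/2,c_0/(32C_1)\}$, which fixes $\delta_0$.

\emph{Step 4: Counting.} By Steps 2 and 3, $\varphi^2e^{-2W/\varphi}\ge\hat c(R/r)^{1/8}$ on each $\mathcal G_k$. Since $u\ge\mu$, inequalities \eqref{dualineq} and \eqref{Gk} give
\[
\hat c\,\#\mathcal K\cdot R^{n-2}(R/r)^{1/8}\le\int_Eu(y,t^*)\,dy\le2\eta^{-1}\Theta r^{n-2}.
\]
This is \eqref{count}.
\end{proof}

We now iterate the covering. Counting the exceptional scales at each point is in the spirit of quantitative stratification \cite{CN} and of the extrapolation of Carleson measures \cite{LM}.

\begin{theorem}\label{pack}
Let $\eta\in(0,1)$ and $\delta\in(0,\delta_0]$, and let $\mathcal F$ be a finite separated family of traps. For $z_0\in\R^{n+1}$ and dyadic $r$, one has
\begin{equation}\label{pack1}
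\sum_{(z,\rho)\in\mathcal F,\ z\in D_r(z_0),\ \rho\le r}(\rho/r)^{n-3/2}\le\hC.
\end{equation}
If, in addition, $z_0\in\mathcal U$ and $v(z_0)\ge\eta$, then
\begin{equation}\label{pack2}
\sum_{(z,\rho)\in\mathcal F,\ z\in Q_r(z_0),\ \rho\le r}(\rho/r)^{n-3/2}\le\hC\,\Theta(z_0,r)^p,\qquad p=\frac{n-3/2}{n-7/4}\in(1,2).
\end{equation}
\end{theorem}

\begin{proof}
Choose $\ep_1>0$ so that the right-hand side of \eqref{coversum} is at most $1/2$ when $\Theta(z^*,r)\le\ep_1$. In that case
\begin{equation}\label{half}
s_k\le r\ \text{ for all }k,\qquad\sum_k(s_k/r)^{n-3/2}\le1/2.
\end{equation}
For $z\in\mathcal U$, let $\ell(z,r)$ be the number of dyadic $s\le r$ with $\Theta(z,s)>\ep_1$. By \eqref{kato}, $\sum_s\Theta(z,s)\le C\Lambda^{n-2}$. Hence $\ell(z,r)\le L$ for an integer $L\le\hC$.

Let $A_j$ be the supremum, over all $z_0$ and dyadic $r$, of the sum in \eqref{pack1} restricted to traps with $\ell(z,r)\le j$. Then $A_{-1}=0$ and $A_j\le\#\mathcal F<\infty$. Fix $z_0$, $r$ and $j\ge0$. We divide the traps in the restricted sum into three groups.

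\emph{Group 1: $\rho=r$.} By separation, there are at most $C$ such traps.

\emph{Group 2: $\rho\le r/2$ and $\Theta(z,r)>\ep_1$.} Here $\ell(z,r/2)\le j-1$. Cover $D_r(z_0)$ by at most $C$ cylinders of radius $r/2$. This group contributes at most $CA_{j-1}$.

\emph{Group 3: $\rho\le r/2$ and $\Theta(z,r)\le\ep_1$.} If this group is not empty, let $z^*$ be one of its centers with the largest time. Then $v(z^*)\ge\eta$, $\Theta(z^*,r)\le\ep_1$, and all centers of the group lie in $Q_{2r}(z^*)$. Apply Proposition \ref{cover}. Since $\ell(z,s_k)\le\ell(z,r)\le j$, the traps assigned to $D_{s_k}(z_k)$ contribute at most $(s_k/r)^{n-3/2}A_j$. By \eqref{half}, the group contributes at most $A_j/2$.

Thus $A_j\le C+CA_{j-1}+A_j/2$. Induction gives $A_L\le\hC$, which is \eqref{pack1}.

For \eqref{pack2}, apply Proposition \ref{cover} with $z^*=z_0$, and then \eqref{pack1} in each covering cylinder. The sum is at most
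\[
\hC\sum_k(s_k/r)^{n-3/2}\le\hC\Big(\sum_k(s_k/r)^{n-7/4}\Big)^p\le\hC\,\Theta(z_0,r)^p.\qedhere
\]
\end{proof}

\section{Local $L^1$-estimates}\label{local}

In this section, $z_0=(x_0,T)$ with $x_0\in\bar U$, and $D_r=D_r(z_0)$. For dyadic $\rho$, define
\[
a_\rho(z)=\sup_{s\ge\rho,\ s\text{ dyadic}}\Big(s^{-n-2}\int_{D_s(z)}h^2\Big)^{1/2},\qquad a(z)=\sup_\rho a_\rho(z).
\]
The function $a$ is bounded, since $h$ is. Moreover, $h\le Ca$ almost everywhere, and
\begin{equation}\label{A1}
a_\rho(z)\le\min\{a(z),C/\rho\},\qquad\int_{D_\rho(z)}a^{3/2}\le C\rho^{n+2}a_\rho(z)^{3/2}.
\end{equation}
The first inequality follows from \eqref{morrey}. For the second, note that $a^2\le C\mathcal M(h^21_{D_{2\rho}(z)})+Ca_\rho(z)^2$ on $D_\rho(z)$, where $\mathcal M$ is the parabolic maximal operator. Then apply Kolmogorov's inequality $\int_E(\mathcal Mf)^{3/4}\le C|E|^{1/4}\|f\|_{L^1}^{3/4}$. This is the argument of Coifman and Rochberg \cite{CR}; such weights were used for Morrey coefficients in \cite{CF}.

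Put
\[
I_r(z)=\int_{D_r}a(z')^{3/2}d(z,z')^{-n-1}dz'.
\]

\begin{lemma}\label{flux}
Let $\ep,\eta\in(0,1)$ and $v(z_0)\ge\eta$. There is a dyadic $N\ge2$, depending on $\ep$ and $\eta$, such that the numbers $\Theta_r=r^{2-n}\int_{B_{Nr}(x_0)}\mu(y,T)\,dy$ satisfy, for all dyadic $r$,
\begin{gather}
ra_r(z_0)\le\ep+\hC\Theta_r,\label{top}\\
\int_{D_{2r}}u|b|I_r\le C\ep\int_{D_{2r}}ua^{3/2}+\hC\Theta_r^p\,r^{n-3/2}.\label{near}
\end{gather}
\end{lemma}

\begin{proof}
Let $\theta=\ep^2$ and $\delta=\min\{\delta_0,\delta_\theta\}$. Decreasing $\eta$, we may assume $\eta\le\min\{\ep^4,\eta_\theta\}$.

Suppose $z\in D_{2r}$, $\rho\le4r$ and $\rho a_\rho(z)>\ep$. Then $\int_{D_s(z)}h^2>\ep^2\rho^{-2}s^{n+2}\ge\theta s^n$ for some dyadic $s\ge\rho$. By \eqref{morrey}, $s\le C\rho/\ep$. Proposition \ref{source} therefore gives a trap $(z',\rho')$ with
\begin{equation}\label{found}
\rho\le\rho'\le K\rho,\qquad d(z,z')\le\rho',
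\end{equation}
where the dyadic number $K\ge1$ depends on $\ep$. Its center lies in $Q_{8Kr}(z_0)$.

Let $\mathcal F$ be a maximal separated family of traps with centers in $Q_{8Kr}(z_0)$ and radii at most $8Kr$. It is finite, because $\mu$ is bounded and so the radii of traps are bounded below. With $N=8K\Lambda$, estimate \eqref{pack2} gives
\begin{equation}\label{Fsum}
\sum_{(z',\rho')\in\mathcal F}(\rho')^{n-3/2}\le\hC\Theta_r^p\,r^{n-3/2}.
\end{equation}
If $ra_r(z_0)>\ep$, then $\mathcal F$ has a member of radius at least $r$, so $\Theta_r\ge\hat c$. Since $ra_r(z_0)\le C$, this proves \eqref{top}.

For $z\in D_{2r}$, let $\rho_*(z)$ be the least dyadic $\rho\le4r$ with $\rho a_\rho(z)>\ep$. Put $\rho_*(z)=\infty$ if there is none. By \eqref{found} and the maximality of $\mathcal F$,
\[
\rho_*^{-3/2}\le K^{3/2}\sum_{(z',\rho')\in\mathcal F}(\rho')^{-3/2}1_{D_{2\rho'}(z')}.
\]
Hence \eqref{morrey} and \eqref{Fsum} yield
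\begin{equation}\label{rhostar}
\int_{D_{2r}}\mu\rho_*^{-3/2}\le\hC\Theta_r^p\,r^{n-3/2}.
\end{equation}

By \eqref{A1}, $I_r\le C\sum_{\rho\le4r}\rho a_\rho^{3/2}$ on $D_{2r}$. For every $k>0$,
\[
\sum_\rho\min\{\rho a^{3/2},k^{3/2}\rho^{-1/2}\}\le Cka^{1/2}.
\]
Taking $k=C$ gives $I_r\le Ca^{1/2}$. Taking $k=\ep$ for the radii below $\rho_*$ gives $I_r\le C\ep a^{1/2}+C\rho_*^{-1/2}$.

Where $v<\eta$, we have $|b|\le C\ep a$ by \eqref{bh}, and we use the first bound. Where $v\ge\eta$, we have $|b|\le Ca$ and $u\le\mu/\eta$, and we use the second bound with Young's inequality. In both cases,
\[
u|b|I_r\le C\ep ua^{3/2}+\hC\mu\rho_*^{-3/2}.
\]
Now \eqref{near} follows from \eqref{rhostar}.
\end{proof}

\begin{theorem}\label{mass}
Let $\eta\in(0,1)$ and $T\in(0,1]$. If $v(x_0,T)\ge\eta$, then
\[
\int_{B_r(x_0)}u(y,T)\,dy\le\hC m\,r^{n-1}\quad\text{for all }r>0.
\]
\end{theorem}

\begin{proof}
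It suffices to consider dyadic $r\le r_1$. We use Lemma \ref{flux} with a small $\ep$ chosen below. Define
\[
X(r)=r^{-n-2}\int_{D_r}u(ra)^{3/2},\qquad Y(r)=r^{-n-2}\int_{D_r}u,\qquad Z(r)=r^{-n}\int_{B_r(x_0)}u(y,T)\,dy,
\]
\[
F(r)=r^{-n-1}\int_{D_r}u|b|,\qquad H(r)=\sum_{\rho\ge2r}F(\rho).
\]
All these quantities are finite. Since $s\le\ep+\ep^{-1/2}s^{3/2}$ for $s\ge0$,
\begin{equation}\label{FXY}
F(r)\le C\ep Y(r)+C\ep^{-1/2}X(r).
\end{equation}
Duhamel's formula reads
\begin{equation}\label{duhamel}
u(x,t)=u^0(x,t)+\int_0^t\!\!\int_U\nabla_yP(x,y,t-s)\cdot(ub)(y,s)\,dy\,ds,
\end{equation}
where $u^0(x,t)=\int_UP(x,y,t)u(y,0)\,dy$ on $\mathc U$ and $u^0=0$ elsewhere. By \eqref{poly}, for $z\in D_r$,
\begin{equation}\label{point}
u(z)\le u^0(z)+CH(r)+C\int_{D_{2r}}(u|b|)(z')\,d(z,z')^{-n-1}dz'.
\end{equation}
The term $CH(r)$ comes from the complement of $D_{2r}$. It can be omitted for $r=r_1$, since $\mathcal U\subset D_{r_1}$.

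The contribution of $u^0$ to $X(r)+Y(r)$ is at most $\hC m$. If $r^2\le T/2$, this follows from \eqref{A1} and the bound $u^0\le\hC m$ on $D_r$. Otherwise it follows from $\int_Uu^0=m$, from \eqref{poly}, and from
\[
\int_{\mathcal U}a(z)^{3/2}d(z,(y,0))^{-n}dz\le C\sum_{\rho\le r_1}\rho^{1/2}\le C\quad\text{for }y\in U.
\]

To estimate $Y$, integrate \eqref{point} over $D_r$. To estimate $Z$, multiply \eqref{duhamel} at $t=T$ by $P(x_0,x,r^2)$ and integrate in $x$. By the semigroup property, the kernel becomes $\nabla_yP(x_0,y,T-s+r^2)$, which is bounded by $C(r+d(z_0,(y,s)))^{-n-1}$. Also $P(x_0,x,r^2)\ge cr^{-n}$ on $U\cap B_r(x_0)$. These two calculations give
\begin{equation}\label{YZ}
Y(r)+Z(r)\le\hC m+CH(r).
\end{equation}
Next, multiply \eqref{point} by $r^{-n-1/2}a^{3/2}$ and integrate over $D_r$. By \eqref{A1} and \eqref{near},
\begin{equation}\label{X1}
X(r)\le\hC m+C(ra_r(z_0))^{3/2}H(r)+C_2\ep X(2r)+\hC r^{-2}\Theta_r^p.
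\end{equation}

Assume $C_2\ep\le1/2$ and take $r=r_1$. The term with $H$ is then absent, $X(2r_1)\le X(r_1)$, and $\Theta_{r_1}\le\hC\min\{1,m\}$. Hence $X(r_1)\le\hC m$. Since $Y(r_1)\le m$, inequality \eqref{FXY} gives $H(r_1)\le F(r_1)\le\hC m$. Thus the quantity $\mathcal E(r)=H(r)+X(2r)$ satisfies $\mathcal E(r_1)\le\hC m$.

For general $r\le r_1$, we have
\[
r^{-2}\Theta_r\le N^nZ(Nr)\le\hC(m+H(r)).
\]
This follows from \eqref{YZ} if $Nr\le r_1$, and from $Z(Nr)\le m$ otherwise. Insert this and \eqref{top} into \eqref{X1}, and use $\Theta_r\le\hC$. We obtain
\[
X(r)\le\hC m+\big(C\ep^{3/2}+\hC\Theta_r^{p-1}\big)H(r)+C_2\ep X(2r).
\]
Since $\mathcal E(r/2)=H(r)+F(r)+X(r)$, inequalities \eqref{FXY} and \eqref{YZ} now yield
\begin{equation}\label{recursion}
\mathcal E(r/2)\le\big(1+C_3\ep^{1/2}+\hC\Theta_r^{p-1}\big)\mathcal E(r)+\hC m.
\end{equation}

Fix $\ep$ so that also $C_3\ep^{1/2}\le1/4$. By \eqref{kato}, $\sum_r\Theta_r\le\hC$. So the factor in \eqref{recursion} is always at most $\hC$, and it exceeds $3/2$ for at most $\hC$ values of $r$. It follows that $\mathcal E(2^{-j}r_1)\le\hC(3/2)^jm$ for $j\ge0$. By \eqref{YZ}, $Z(r)\le\hC m/r$.
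\end{proof}

\section{$L^\alpha$-estimates}\label{Lalpha}

We return to the solution on $[0,T_{\max})$ and fix $T\in(0,1]$. Theorem \ref{mass}, applied on $[t-T,t]$, is available at every time $t\in(T,T_{\max})$.

\begin{lemma}\label{osc}
For $\eta\in(0,1)$ there is $\hat c\in(0,1)$ such that, with $r=\hat c/(1+m)$, the oscillation of $v(\cdot,t)$ on $\bar U\cap B_r(x)$ is at most $2\eta$ for all $x\in\R^n$ and $t\in(T,T_{\max})$.
\end{lemma}

\begin{proof}
Suppose $v(x')>v(x'')+2\eta$ for two points of $\bar U\cap B_r(x)$. Join them in $\bar U$ by a curve of length at most $Cr$. On this curve there is a point $x_0$ with $v(x_0)=v(x')-\eta\ge\eta$. By \eqref{drop} and Theorem \ref{mass}, for $K\ge2$,
\[
\eta\le\frac CK+C\int_{B_{CKr}(x_0)}u(y)|x_0-y|^{2-n}dy\le\frac CK+\hC mKr.
\]
This is impossible if we first take $K$ large and then $\hat c$ small.
\end{proof}

For $\alpha\ge2$, test the equation for $u$ with $\alpha u^{\alpha-1}$. Young's inequality gives
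\begin{equation}\label{diff}
\frac d{dt}\int_Uu^\alpha+\int_U|\nabla u^{\alpha/2}|^2\le\alpha^2\chi^2\int_Uu^\alpha|\nabla v|^2.
\end{equation}

\begin{theorem}\label{La}
If $\alpha\ge2$, then $\|u(t)\|_{L^\alpha(U)}\le\hC m(1+m)^n$ for all $t\in[2T,T_{\max})$.
\end{theorem}

\begin{proof}
Let $\eta=1/(8\alpha\chi)$, let $r$ be as in Lemma \ref{osc}, and let $t>T$. Choose finitely many smooth functions $\zeta_i$, supported in balls $B^i$ of radius $r$, with $\sum_i\zeta_i^2=1$ and $\sum_i|\nabla\zeta_i|^2\le Cr^{-2}$ on $\bar U$. Put $\phi_i=u^{\alpha/2}\zeta_i$ and test the inequality $\Delta v\ge0$ with $(v-\inf_{U\cap B^i}v)\phi_i^2$. The Robin condition yields
\[
\int_U\phi_i^2|\nabla v|^2\le4\eta\int_U|\phi_i||\nabla v||\nabla\phi_i|+C\int_\Gamma\phi_i^2.
\]
Apply Young's inequality and sum over $i$. Since $\sum_i\zeta_i\nabla\zeta_i=0$, we get
\[
\int_Uu^\alpha|\nabla v|^2\le16\eta^2\int_U|\nabla u^{\alpha/2}|^2+Cr^{-2}\int_Uu^\alpha+C\int_\Gamma u^\alpha.
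\]
Insert this into \eqref{diff} and note that $16\eta^2\alpha^2\chi^2=1/4$. Lemma \ref{trace} absorbs the boundary integral, leaving
\[
\frac d{dt}\int_Uu^\alpha+\frac12\|u^{\alpha/2}\|_{H^1(U)}^2\le A\int_Uu^\alpha,\qquad A=\hC(1+m)^2\ge1.
\]

Let $y=m^{-\alpha}\int_Uu^\alpha$ and $\beta=2/(n(\alpha-1))$. Sobolev's inequality and interpolation between $L^1$ and $L^{\alpha n/(n-2)}$ give $\|u^{\alpha/2}\|_{H^1}^2\ge cm^\alpha y^{1+\beta}$. Hence $(y^{-\beta})'\ge\beta(c-Ay^{-\beta})$, and
\[
y(t)^{-\beta}\ge\frac cA\big(1-e^{-\beta A(t-T)}\big)\ge\hat c(1+m)^{-2}\quad\text{for }t\ge2T.
\]
Therefore $\|u(t)\|_{L^\alpha}\le\hC m(1+m)^{n(\alpha-1)/\alpha}$.
\end{proof}

\section{Global $L^\infty$-estimates}\label{global}

We can now start the iteration of \cite{CHK} above its threshold. Put $\kappa=1+2/n$.

\begin{proposition}\label{step}
Let $\alpha\ge2$ and $0<t_1<t_2<t<T_{\max}$ with $t-t_1\le1$. With $y=\|u\|_{L^{\alpha+1}(U\times(t_1,t))}$, one has
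\[
\|u\|_{L^{\kappa\alpha}(U\times(t_2,t))}\le\Big(\frac{C\alpha^2}{t_2-t_1}\Big)^{1/\alpha}\big(y^\alpha+y^{\alpha+1}\big)^{1/\alpha}.
\]
\end{proposition}

\begin{proof}
By H\"older's inequality and \eqref{hedberg} with $q=\alpha+1$, the right-hand side of \eqref{diff} is at most $C\alpha^2\int_Uu^{\alpha+1}$. Also $\int_{t_1}^t\int_Uu^\alpha\le Cy^\alpha$. Multiply \eqref{diff} by the cut-off in time that rises linearly from $0$ at $t_1$ to $1$ at $t_2$ and then stays equal to $1$. Integrating, we obtain, for $w=u^{\alpha/2}$,
\[
\sup_{[t_2,t]}\|w\|_{L^2(U)}^2+\int_{t_2}^t\|w\|_{H^1(U)}^2\le\frac{C\alpha^2}{t_2-t_1}\big(y^\alpha+y^{\alpha+1}\big).
\]
By the parabolic Sobolev inequality, the left-hand side is at least $c\|w\|_{L^{2\kappa}(U\times(t_2,t))}^2$.
\end{proof}

\begin{theorem}\label{quasi}
Let $T\in(0,1]$, $t\in(T,T_{\max})$ and $y_0=\|u\|_{L^{n+1}(U\times(t-T,t))}$. Then
\[
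\|u(t)\|_{L^\infty(U)}\le\hC\max\big\{y_0,\,y_0^{2(n+1)/n}\big\}.
\]
\end{theorem}

\begin{proof}
Let $\alpha_j=\frac n2(1+\kappa^j)$. Then $\alpha_0=n$ and $\alpha_{j+1}+1=\kappa\alpha_j$. Put
\[
t_j=t-\tfrac T2(1+2^{-j}),\qquad y_j=\|u\|_{L^{\alpha_j+1}(U\times(t_j,t))}.
\]
By Proposition \ref{step}, the hypothesis of Lemma \ref{iter} holds with $s_j=\alpha_j+1$ and $A=\hC$. The sum $\bar\alpha$ is finite, and
\[
\bar\gamma=\lim_{J\to\infty}\prod_{j=0}^J\frac{\alpha_j+1}{\alpha_j}=\lim_{J\to\infty}\frac{(n+1)\kappa^J}{\alpha_J}=\frac{2(n+1)}n.
\]
Since $u$ is continuous, $\|u(t)\|_{L^\infty(U)}\le\limsup_jy_j$.
\end{proof}

Combining the last two theorems gives the main result.

\begin{theorem}\label{main}
Let $n\ge3$, let $U\subset\R^n$ be a smooth bounded domain, let $0<g\in C^\infty(\Gamma)$, and assume \eqref{hyp}. Then problem \eqref{sys} has a unique global classical solution, and
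\[
\sup_{t>0}\big(\|u(t)\|_{L^\infty(U)}+\|v(t)\|_{W^{1,\infty}(U)}\big)<\infty.
\]
Moreover, for each $t_*>0$ there is $C_*$, depending only on $n,U,g,\chi,t_*$, such that
\begin{equation}\label{final}
\|u(t)\|_{L^\infty(U)}+\|\nabla v(t)\|_{L^\infty(U)}^2\le C_*\big(m+m^{2(n+1)^2/n}\big)\quad\text{for all }t\ge t_*.
\end{equation}
\end{theorem}

\begin{proof}
Let $0<t_*<T_{\max}$ and $T=\min\{1,t_*/3\}$. For $t\in[t_*,T_{\max})$, Theorem \ref{La} with $\alpha=n+1$ gives $y_0\le\hC m(1+m)^n$ in Theorem \ref{quasi}. Together with \eqref{hedberg}, this proves \eqref{final} on $[t_*,T_{\max})$. Lemma \ref{exist} then gives $T_{\max}=\infty$. On $[0,t_*]$, the density is bounded by continuity, and \eqref{hedberg} bounds $\nabla v$.
\end{proof}

\begin{remark}
(i) Theorem \ref{main} extends the planar boundedness theorem of \cite{AKL} to all higher dimensions. For bounded sensitivities, it removes both the radial symmetry and the scalar structure from the higher-dimensional theorem there. It covers the repulsive case $S=-\chi I$ and all rotations. The estimates use no property of the drift other than $|b|\le\chi|\nabla v|$.

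(ii) The elliptic equation and the Robin condition are both essential to this proof. They give \eqref{kato} at every single time and up to the boundary, and so bound the number $\ell(z,r)$ in Theorem \ref{pack}. We make no claim for the fully parabolic system or for a Dirichlet condition on $v$.
\end{remark}

\appendix
\section{Appendix}

A \emph{classical solution} on $[0,T_0)$ is a pair satisfying \eqref{sys} pointwise, with
\[
0\le u\in C(\bar U\times[0,T_0))\cap C^{2,1}(\bar U\times(0,T_0)),\qquad v\in C((0,T_0);C^2(\bar U)).
\]
The following local result is standard; compare \cite{FLM,AKL}.

\begin{lemma}\label{exist}
Under \eqref{hyp}, problem \eqref{sys} has a unique classical solution on a maximal interval $[0,T_{\max})$. It satisfies $0<v\le1$ and $\int_Uu(t)=m$. If $T_{\max}<\infty$, then $\|u(t)\|_{L^\infty}\to\infty$ as $t\uparrow T_{\max}$.
\end{lemma}

\begin{proof}
For $w\in C(\bar U)$, let $v[w]$ solve $\Delta v=w^+v$ with $\partial_\nu v=g(1-v)$. The maximum principle gives $0<v[w]\le1$. By the elliptic $W^{2,q}$-estimates, $w\mapsto v[w]$ is Lipschitz from bounded subsets of $C(\bar U)$ into $C^1(\bar U)$. Hence $J[w]=w^+S(x,w^+,v[w])\nabla v[w]$ is Lipschitz from such subsets into $C(\bar U;\R^n)$. Since $\int_U|\nabla_yP|\,dy\le Ct^{-1/2}$, the map
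\[
w\mapsto\int_UP(x,y,t)u_0(y)\,dy+\int_0^t\!\!\int_U\nabla_yP(x,y,t-s)\cdot J[w(s)](y)\,dy\,ds
\]
is a contraction on the ball of radius $\|u_0\|_{L^\infty}+1$ in $C(\bar U\times[0,T_0])$. Here $T_0>0$ depends on $u_0$ only through an upper bound for $\|u_0\|_{L^\infty}$. This gives a unique maximal mild solution and the continuation criterion. Every classical solution is a mild solution.

The fixed point $u$ is a weak solution of $u_t=\nabla\cdot(\nabla u-J[u])$ with zero flux. Testing with $1$ gives conservation of mass. Since $J[u]=0$ where $u\le0$, testing with $u^-$ gives $u\ge0$.

For $t>0$ we use linear regularity theory \cite{Lieberman}. As $J[u]$ is bounded, $u$ is H\"older continuous, and then so is $J[u]$. Hence $u\in C^{1+\gamma,(1+\gamma)/2}$ up to the lateral boundary for some $\gamma\in(0,1)$. Elliptic estimates for $v(t)$ and $v(t)-v(s)$ put $J[u]$ in the same class. The parabolic Schauder estimates then give $u\in C^{2+\gamma,1+\gamma/2}$.
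\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AH} J. Ahn and S. Hwang. Keller--Segel--Navier--Stokes systems involving general sensitivities with signal-dependent power-law decay. arXiv:2603.07870, 2026.
\bibitem{AKL} J. Ahn, K. Kang and J. Lee. Regular solutions of chemotaxis-consumption systems involving tensor-valued sensitivities and Robin type boundary conditions. \emph{Math. Models Methods Appl. Sci.} 33, 2023; arXiv:2206.01144.
\bibitem{AW} J. Ahn and M. Winkler. A critical exponent for blow-up in a two-dimensional chemotaxis-consumption system. \emph{Calc. Var. Partial Differential Equations} 62, 2023.
\bibitem{Braukhoff} M. Braukhoff. Global (weak) solution of the chemotaxis-Navier--Stokes equations with non-homogeneous boundary conditions and logistic growth. \emph{Ann. Inst. H. Poincar\'e C} 34, 2017.
\bibitem{CHK} E. Celik, L. Hoang and T. Kieu. Generalized Forchheimer flows of isentropic gases. \emph{J. Math. Fluid Mech.} 20, 2018. Lemma numbers refer to the arXiv version of 2015.
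\bibitem{CN} J. Cheeger and A. Naber. Lower bounds on Ricci curvature and quantitative behavior of singular sets. \emph{Invent. Math.} 191, 2013.
\bibitem{CF} F. Chiarenza and M. Frasca. A remark on a paper by C. Fefferman. \emph{Proc. Amer. Math. Soc.} 108, 1990.
\bibitem{CK} M. Choulli and L. Kayser. Gaussian lower bound for the Neumann Green function of a general parabolic operator. \emph{Positivity} 19, 2015.
\bibitem{CR} R. R. Coifman and R. Rochberg. Another characterization of BMO. \emph{Proc. Amer. Math. Soc.} 79, 1980.
\bibitem{FLM} M. Fuest, J. Lankeit and M. Mizukami. Long-term behaviour in a parabolic--elliptic chemotaxis--consumption model. \emph{J. Differential Equations} 271, 2021.
\bibitem{GM} M. G. Garroni and J. L. Menaldi. \emph{Green Functions for Second Order Parabolic Integro-Differential Problems}. Longman, 1992.
\bibitem{Hedberg} L. I. Hedberg. On certain convolution inequalities. \emph{Proc. Amer. Math. Soc.} 36, 1972.
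\bibitem{Kras} Ju. P. Krasovski\u{\i}. Isolation of singularities of the Green's function. \emph{Math. USSR-Izv.} 1, 1967.
\bibitem{LM} J. L. Lewis and M. A. M. Murray. The method of layer potentials for the heat equation in time-varying domains. \emph{Mem. Amer. Math. Soc.} 114, 1995.
\bibitem{Lieberman} G. M. Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.
\bibitem{SWY1} F. Shi, W. Wang and G. Yang. Global regularity for the chemotaxis--Stokes system with signal consumption in $\R^3$. arXiv:2609.35204, 2026.
\bibitem{SWY2} F. Shi, W. Wang and G. Yang. Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension. arXiv:2612.03707, 2026.
\bibitem{Surnachev} M. D. Surnachev. On improved estimates for parabolic equations with double degeneracy. \emph{Proc. Steklov Inst. Math.} 278, 2012.
\bibitem{Tuval} I. Tuval, L. Cisneros, C. Dombrowski, C. W. Wolgemuth, J. O. Kessler and R. E. Goldstein. Bacterial swimming and oxygen transport near contact lines. \emph{Proc. Natl. Acad. Sci. USA} 102, 2005.
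\bibitem{WW} Y. Wang and M. Winkler. Finite-time blow-up in a repulsive chemotaxis-consumption system. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 153, 2023.
\bibitem{Winkler15} M. Winkler. Large-data global generalized solutions in a chemotaxis system with tensor-valued sensitivities. \emph{SIAM J. Math. Anal.} 47, 2015.
\bibitem{XO} C. Xue and H. G. Othmer. Multiscale models of taxis-driven patterning in bacterial populations. \emph{SIAM J. Appl. Math.} 70, 2009.
\end{thebibliography}

\end{document}
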